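\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{\textbf{A Short Sample-Path Analysis of Round-Robin Kullback-Leibler Upper Confidence Bounds with Multiple Plays and Markovian Rewards}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the finite-time regret bound of Moulos (2020) for the round-robin KL-UCB rule, with multiple plays and rested arms from a one-parameter exponential family of Markov chains. We write down one random time with finite mean, after which all the estimates are accurate enough. A deterministic count then bounds the number of wrong plays on every sample path. The proof uses no maximal inequality, no decomposition of time into epochs, and no lemma from the bandit literature. It also gives more than the original theorem: the lower-order terms are replaced by a constant, and the Doeblin condition can be dropped. The same count handles i.i.d.\ rewards.
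\end{abstract}

\section{Introduction}

We consider $K$ independent arms, each a finite Markov chain that moves only when it is played. In each of $T$ rounds a player chooses $M$ of the arms and collects a reward from each. The transition matrices are unknown members of a known exponential family. \citet{Moulos20} analyzed a rule for this problem that ranks the frequently played arms by their sample means. In each round it lets one arm, chosen cyclically, challenge the leaders with a Kullback-Leibler upper confidence bound. His main result, Theorem~1 of that paper, is a finite-time regret bound with an asymptotically optimal leading term. Here we prove that theorem, for the same rule and over the same range of parameters, by a much shorter argument.

\subsection{Contributions}

\begin{enumerate}
\item All the concentration that is needed is contained in the statement that an explicit random variable $\tau$ has finite mean (Lemma~\ref{lem:tau}). This follows from a Chernoff bound at finitely many fixed points (Lemmata~\ref{lem:chernoff} and~\ref{lem:moment}).

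\item The analysis of the rule is deterministic. One double count (Lemma~\ref{lem:count}) shows both that the strictly best arms are eventually always played and that inferior arms eventually never lead. It covers tied means and every value $\delta\in(0,1/K)$ of the rule's sampling threshold.

\item The resulting bound (Theorem~\ref{thm:main}) implies the original one. The terms of order $\sqrt{\log T}$, $\log\log T$ and $\sqrt{\log\log T}$ disappear, the generator of the family need only be irreducible, and the exploration function may be as small as $\log t$.

\item A few more lines give the corresponding result for i.i.d.\ rewards from a regular exponential family (Theorem~\ref{thm:iid}).
\end{enumerate}

\subsection{Motivation}

The original proof, the only one we know of, has five ingredients. The first is a maximal inequality, obtained from peeling, Ville's inequality and a uniform bound on Perron-Frobenius eigenvectors; this is where the Doeblin condition enters. The second is an integral estimate for the plays of an inferior arm. The third is a system of three families of good events on geometrically growing epochs. The fourth is a pair of combinatorial lemmata quoted from \citet{AVW-I}, and the fifth is a renewal lemma quoted from \citet{AVW-II}.

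The theorem, however, allows a slack $\epsilon$ in its leading term. If we ask an index to reach only slightly less than the mean of its arm, a plain sum over sample sizes converges, and the first ingredient is not needed. There is then an integrable time after which no estimate ever fails, which makes the second and third unnecessary. We replace the last two by short direct proofs. Our only outside inputs are the basic properties of the exponential family recalled in Section~\ref{sec:family}.

\subsection{Related Work}

Round-robin rules with a leader and a challenger were introduced by \citet{LR85}, and extended to multiple plays and Markovian rewards by \citet{AVW-I,AVW-II}. The idea of counting the turns of an arm to show that it becomes well sampled comes from these papers. Our Lemma~\ref{lem:count} does the job of Lemma~5.3 of \citet{AVW-I} in the original proof. Finite-time analyses of KL-UCB for single plays and i.i.d.\ rewards are due to \citet{GC11}, \citet{MMS11} and \citet{CGMMS13}.

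Two devices from that setting are essential here. \citet[Chapter~10]{LS20} organize their analysis of Bernoulli KL-UCB around an integrable time after which the index of the best arm stays above its mean minus a slack. \citet{Honda19}, following \citet{HT15}, bounds the number of rounds in which that index is too low by a sum of exponentials of empirical divergences, again for Bernoulli arms. This sum is one of the two parts of our $\tau$. We bound its mean for Markov chains by the slicing argument familiar from Varadhan's lemma \citep[Section~4.3]{DZ98}. Lemma~\ref{lem:chernoff} is the usual change of measure bound; see \citet{MA19} and \citet{Moulos20} for versions that are uniform in the threshold. Lemma~\ref{lem:wald} is a standard Wald-type identity, proved through the Poisson equation.

\citet{PW19} show that the set of leaders is wrong for only a bounded expected number of rounds, for a different, randomized rule with Bernoulli arms of distinct means. \citet{RSS20} study a KL-UCB variant with single plays for Markov chains outside a one-parameter family. Neither result covers the theorem considered here.

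\section{Problem Formulation}

\subsection{One-Parameter Exponential Family of Markov Chains}\label{sec:family}

Fix an irreducible stochastic matrix $P$ on a finite set $S$, and a nonconstant function $f:S\to\R$. For $\theta\in\R$, let $e^{\Lambda(\theta)}$ be the Perron-Frobenius eigenvalue of the matrix $[P(i,j)e^{\theta f(j)}]$, and let $v_\theta$ be a positive right eigenvector. The family consists of the irreducible stochastic matrices
\begin{equation}\label{eq:family}
P_\theta(i,j)=\frac{v_\theta(j)}{v_\theta(i)}\,e^{\theta f(j)-\Lambda(\theta)}P(i,j).
\end{equation}
Let $\pi_\theta$ be the stationary distribution of $P_\theta$, and let $\mu(\theta)=\sum_i\pi_\theta(i)f(i)$.

We use the following standard facts \citep[Section~2]{MA19}. The function $\Lambda$ is analytic and convex, and $\dot\Lambda(\theta)=\mu(\theta)$. Unless $\Lambda$ is linear, it is strictly convex, and $\mu(\cdot)$ is an increasing bijection from $\R$ onto a bounded open interval $\calM=(m_-,m_+)$. If $\Lambda$ is linear, all arms have the same mean and every rule has bounded regret by Lemma~\ref{lem:wald}, so we exclude that case.

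For $x=\mu(\theta)$ and $y=\mu(\lambda)$, the Kullback-Leibler divergence rate is
\begin{equation}\label{eq:KL}
\KL{x}{y}=\sum_{i,j:\,P(i,j)>0}\pi_\theta(i)P_\theta(i,j)\log\frac{P_\theta(i,j)}{P_\lambda(i,j)}
=\Lambda(\lambda)-\Lambda(\theta)-x(\lambda-\theta).
\end{equation}
It is continuous on $\calM\times\calM$, and positive when $x\ne y$. If $z=\mu(\xi)$, the second expression gives
$\KL{x}{z}-\KL{x}{y}-\KL{y}{z}=(y-x)(\xi-\lambda)$. Hence
\begin{equation}\label{eq:three}
\KL{x}{z}\ge\KL{x}{y}+\KL{y}{z}\qquad\text{whenever $y$ lies between $x$ and $z$.}
\end{equation}
In particular, $D$ grows as either argument moves away from the other.

The first expression in \eqref{eq:KL} shows that $\KL{x}{y}\le\log(1/p)$, where $p$ is the least positive entry of $P_\lambda$. So $\KL{\cdot}{y}$ has finite limits at $m_-$ and $m_+$. We extend it to $\R$ by giving it these values on $(-\infty,m_-]$ and $[m_+,\infty)$, respectively. The extension is bounded and continuous, and \eqref{eq:three} holds for all $x\in\R$ and $y,z\in\calM$.

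\subsection{Regret Minimization}

There are $K\ge2$ independent arms. Arm $a\in[K]=\{1,\dots,K\}$ is a Markov chain $X^a_0,X^a_1,\dots$ with transition matrix $P_{\theta_a}$ and an arbitrary initial distribution. Its $n$-th play yields $Y^a_n=f(X^a_n)$. Fix $1\le M\le K$, write $\mu_a=\mu(\theta_a)$, and label the arms so that
\[
\mu_1\ge\dots\ge\mu_N>\mu_{N+1}=\dots=\mu_M=\dots=\mu_L>\mu_{L+1}\ge\dots\ge\mu_K .
\]
Here $0\le N<M\le L\le K$, with $\mu_0=\infty$ and $\mu_{K+1}=-\infty$. Put
\[
\Delta=\min(\mu_N-\mu_M,\ \mu_M-\mu_{L+1}).
\]

In round $t$, an adaptive allocation rule uses the past observations to choose a set $\phi_t$ of $M$ arms. Let $N_a(t)$ be the number of plays of arm $a$ in rounds $1,\dots,t$. The regret is
\[
R(T)=T\sum_{a=1}^M\mu_a-\E\sum_{a=1}^K\sum_{n=1}^{N_a(T)}Y^a_n .
\]

\subsection{Asymptotic Lower Bound}

Suppose that the initial distributions of all members of the family have the same support. By Theorem~3.1 of \citet{AVW-II}, a rule whose regret is $o(T^\alpha)$ for every $\alpha>0$ and every parameter configuration satisfies
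\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\frac{R(T)}{\log T}\ge\sum_{b=L+1}^K\frac{\mu_M-\mu_b}{\KL{\mu_b}{\mu_M}} .
\end{equation}
This is the benchmark for our upper bounds, and is not used in their proofs.

\section{A Moment Inequality for Markov Chains}\label{sec:moment}

In this section $X_0,X_1,\dots$ is a Markov chain with transition matrix $P_\theta$ and any initial distribution. We write $\mu=\mu(\theta)$ and $\bar Y_n=\frac1n\sum_{r=1}^nf(X_r)$. The proofs are in Appendix~\ref{a:conc}.

\begin{lemma}[Chernoff bound at a fixed point]\label{lem:chernoff}
Let $x=\mu(\lambda)\in\calM$, and let
$C(x)=\max_{i,j}\frac{v_\theta(j)v_\lambda(i)}{v_\theta(i)v_\lambda(j)}$.
If $x\le\mu$, then for all $n\ge1$,
\[
\Prob(\bar Y_n\le x)\le C(x)\,e^{-n\KL{x}{\mu}} .
\]
If $x\ge\mu$, the same bound holds for $\Prob(\bar Y_n\ge x)$.
\end{lemma}

\begin{lemma}[Exponential moment of the empirical divergence]\label{lem:moment}
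For each $y\in\calM$ with $y<\mu$ there is a constant $C'(y)$ such that, for all $n\ge1$,
\[
\E\left[e^{n\KL{\bar Y_n}{y}}\,I\{\bar Y_n\le y\}\right]\le C'(y)\,e^{-n\KL{y}{\mu}/2}.
\]
\end{lemma}

\section{The Round-Robin KL-UCB Rule for Multiple Plays and Markovian Rewards}\label{sec:rule}

Let $\bar Y^a_n$ be the average of the first $n$ rewards of arm $a$, and let $\bar Y_a(t)=\bar Y^a_{N_a(t)}$. Fix $\beta\ge0$ and set $g(t)=\log t+\beta\log\log t$; the choice in \citet{Moulos20} is $\beta=3$. The index of arm $a$ is
\begin{equation}\label{eq:index}
U_a(t)=\max\Bigl\{\bar Y_a(t),\ \sup\bigl\{z\in\calM: N_a(t)\,\KL{\bar Y_a(t)}{z}\le g(t)\bigr\}\Bigr\},
\end{equation}
where $\sup\emptyset=-\infty$. Under the hypotheses of \citet{Moulos20} this is the index used there; see Remark~\ref{rmk:same}.

\begin{algo}[Round-robin KL-UCB, \citealp{Moulos20}]\label{alg}
Fix $\delta\in(0,1/K)$. Use the first $K$ rounds to play every arm $M$ times. For $t\ge K$, choose $\phi_{t+1}$ as follows, breaking ties arbitrarily.
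\begin{enumerate}
\item The \emph{well-sampled} arms are $W_t=\{a:N_a(t)\ge\delta t\}$.
\item The \emph{leaders} $L_t$ are $M$ arms of $W_t$ with the largest sample means $\bar Y_a(t)$.
\item The \emph{challenger} is the arm $b\in[K]$ with $b\equiv t+1\pmod K$.
\item If $b\notin L_t$ and $U_b(t)>\min_{a\in L_t}\bar Y_a(t)$, play $L_t$ with a leader of least sample mean replaced by $b$. Otherwise play $L_t$.
\end{enumerate}
\end{algo}

Step~2 is always possible, because $|W_t|<M$ would give $Mt=\sum_aN_a(t)\le(M-1)t+K\delta t<Mt$.

\begin{theorem}[Markovian rewards and multiple plays]\label{thm:main}
Let $P$ be irreducible, and let the arms be any $K$ members of the family \eqref{eq:family}. Fix $\delta\in(0,1/K)$, $\beta\ge0$ and $\epsilon\in(0,\Delta)$. There is a constant $c$, not depending on $T$, such that Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:main}
R(T)\le\sum_{b=L+1}^K\frac{\mu_M-\mu_b}{\KL{\mu_b}{\mu_M-\epsilon}}\,\log T+c
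\qquad\text{for all }T\ge\max(K,3).
\end{equation}
\end{theorem}

With $\beta=3$, this gives Theorem~1 of \citet{Moulos20} with $c_1=c_2=c_3=0$ and $c_4=c$. The constant is described in Appendix~\ref{a:theorems}. Like the original constants it depends on $\epsilon$, and we make no numerical comparison of the two bounds at a given horizon. Dividing by $\log T$, and letting first $T\to\infty$ and then $\epsilon\to0$, gives the following.

\begin{corollary}[Asymptotic optimality]\label{cor}
For Algorithm~\ref{alg}, $\limsup_{T\to\infty}R(T)/\log T$ is at most the right side of \eqref{eq:lower}. Whenever \eqref{eq:lower} applies, the limit exists and equals it.
\end{corollary}

\begin{remark}[The rule is unchanged]\label{rmk:same}
\citet{Moulos20} defines the index by the supremum in \eqref{eq:index} alone, sets $\KL{x}{\cdot}=\infty$ for $x\notin[m_-,m_+]$, and relies on the relation $U_a(t)\ge\bar Y_a(t)$. The maximum in \eqref{eq:index} only makes this relation explicit when the set is empty. In particular we have $U_a(t)=\bar Y_a(t)$ when $\bar Y_a(t)>m_+$, and any larger value would serve equally well in our proof.

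It remains to consider sample means below $m_-$. These do not occur under his Doeblin condition. Indeed, that condition makes the submatrix of $P$ on the minimizers of $f$ irreducible, with spectral radius $\varrho>0$. Hence $\Lambda(\theta)\ge\theta\min f+\log\varrho$. For $\theta<0$, convexity and $\Lambda(0)=0$ give $\mu(\theta)\le\Lambda(\theta)/\theta\le\min f+(\log\varrho)/\theta$. Letting $\theta\to-\infty$ shows that $m_-\le\min f$.
\end{remark}

\section{The Round-Robin KL-UCB Rule for Multiple Plays and i.i.d.\ Rewards}

Now let arm $a$ produce i.i.d.\ rewards with law $e^{\theta_ay-\Lambda(\theta_a)}\nu(dy)$. Here $\nu$ is a probability measure on $\R$ that is not a point mass, and $\Lambda(\theta)=\log\int e^{\theta y}\nu(dy)$. We assume that the family is regular, meaning that $\{\theta:\Lambda(\theta)<\infty\}$ is open. Then $\Lambda$ is smooth and strictly convex on this set, and the mean $\dot\Lambda$ maps it onto the interior $\calM$ of the convex hull of the support of $\nu$ \citep{Brown86}. The divergence is given by the last expression in \eqref{eq:KL}. At a finite endpoint of $\calM$ we define $\KL{\cdot}{y}$ by its limit, which may now be infinite. Inequality \eqref{eq:three} continues to hold.

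\begin{theorem}[i.i.d.\ rewards and multiple plays]\label{thm:iid}
In this setting, the bound \eqref{eq:main} holds for Algorithm~\ref{alg} whenever $\delta\in(0,1/K)$, $\beta>1$ and $\epsilon\in(0,\Delta)$.
\end{theorem}

\appendix

\section{Concentration Lemmata for Markov Chains}\label{a:conc}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Compare the chain with the one that has the same initial distribution and transition matrix $P_\lambda$. By \eqref{eq:family} and \eqref{eq:KL}, the likelihood ratio of a path telescopes to
\[
\prod_{r=1}^n\frac{P_\theta(X_{r-1},X_r)}{P_\lambda(X_{r-1},X_r)}
=\frac{v_\theta(X_n)v_\lambda(X_0)}{v_\theta(X_0)v_\lambda(X_n)}\,
e^{n(\theta-\lambda)(\bar Y_n-x)-n\KL{x}{\mu}} .
\]
On either event in the statement, $(\theta-\lambda)(\bar Y_n-x)\le0$. So the ratio is at most $C(x)e^{-n\KL{x}{\mu}}$ there. Integrate it over the event under the second chain.
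\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\kappa=\KL{y}{\mu}/2>0$ and $\ell=\lceil\KL{m_-}{y}/\kappa\rceil$. On $(-\infty,y]$ the function $\KL{\cdot}{y}$ decreases continuously from $\KL{m_-}{y}$ to $0$. So there are points $x_1<\dots<x_\ell=y$ in $\calM$ with $\KL{x_r}{y}=(\ell-r)\kappa$. Put $x_0=-\infty$. On $(x_{r-1},x_r]$ we have $\KL{\cdot}{y}\le(\ell-r+1)\kappa$, while \eqref{eq:three} gives $\KL{x_r}{\mu}\ge(\ell-r+2)\kappa$. By Lemma~\ref{lem:chernoff}, the expectation is at most
\[
\sum_{r=1}^\ell e^{n(\ell-r+1)\kappa}\,\Prob(\bar Y_n\le x_r)\le e^{-n\kappa}\sum_{r=1}^\ell C(x_r).\qedhere
\]
\end{proof}

\section{A Settling Time for Upper Confidence Bounds and Sample Means}\label{a:tau}

Fix $\eta\in(0,\Delta/2)$ small enough that $\mu_a\pm\eta\in\calM$ for all $a$, and define
\begin{equation}\label{eq:tau}
\tau=K+1+\sum_{a=1}^K\sum_{n=1}^\infty\left(\frac n\delta\,I\{|\bar Y^a_n-\mu_a|\ge\eta\}
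+e^{n\KL{\bar Y^a_n}{\mu_a-\eta}}\,I\{\bar Y^a_n\le\mu_a-\eta\}\right).
\end{equation}

\begin{lemma}\label{lem:tau}
We have $\E\tau<\infty$. Moreover, for every arm $a$,
\begin{align}
|\bar Y^a_n-\mu_a|&<\eta&&\text{for all }n\ge\delta\tau,\tag{A}\label{A}\\
U_a(t)&\ge\mu_a-\eta&&\text{for all }t\ge\tau.\tag{B}\label{B}
\end{align}
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem:chernoff} and~\ref{lem:moment}, the mean of the $n$-th term in \eqref{eq:tau} decays exponentially in $n$. Hence $\E\tau<\infty$.

If $|\bar Y^a_n-\mu_a|\ge\eta$, then $\tau>n/\delta$. This proves \eqref{A}.

For \eqref{B}, let $t\ge\tau\ge3$ and $n=N_a(t)$. If $\bar Y^a_n>\mu_a-\eta$, use $U_a(t)\ge\bar Y^a_n$. Otherwise \eqref{eq:tau} gives $n\KL{\bar Y^a_n}{\mu_a-\eta}\le\log\tau\le g(t)$, so $\mu_a-\eta$ belongs to the set in \eqref{eq:index}.
\end{proof}

\section{Analysis of Algorithm~\ref{alg}}\label{a:analysis}

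We first express the regret through the numbers of plays. Let
\[
\tilde R(T)=\sum_{a=1}^N(\mu_a-\mu_M)\bigl(T-N_a(T)\bigr)+\sum_{b=L+1}^K(\mu_M-\mu_b)N_b(T).
\]

\begin{lemma}\label{lem:wald}
There is a constant $H$ such that $|R(T)-\E\tilde R(T)|\le H$ for every rule and every $T$.
\end{lemma}

\begin{proof}
By irreducibility, $I-P_{\theta_a}$ has a one-dimensional kernel. Its range is therefore the set of all functions with zero mean under $\pi_{\theta_a}$. So there is $h_a:S\to\R$ with $h_a-P_{\theta_a}h_a=P_{\theta_a}f-\mu_a$. The process
\[
\sum_{n=1}^{N_a(t)}(Y^a_n-\mu_a)+h_a\bigl(X^a_{N_a(t)}\bigr),\qquad t\ge0,
\]
is a martingale with respect to the history of plays and states. Indeed, it does not move when $a$ rests, and when $a$ is played from state $i$ its expected increment is $(P_{\theta_a}f-\mu_a+P_{\theta_a}h_a-h_a)(i)=0$. Hence the expected total reward differs from $\E\sum_a\mu_aN_a(T)$ by at most $H=\sum_a(\max h_a-\min h_a)$. Finally, $\sum_aN_a(T)=MT$ gives $T\sum_{a\le M}\mu_a-\sum_a\mu_aN_a(T)=\tilde R(T)$.
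\end{proof}

\subsection{Bounds on a sample path}\label{a:path}

This subsection is deterministic. We fix a sample path and a number $\tau\in[3,\infty)$, with $\tau\ge K$, for which \eqref{A} and \eqref{B} hold. Set
\[
\sigma=\frac{\tau+K}{1-K\delta}.
\]
We will use two consequences of \eqref{A} and $2\eta<\Delta$:
\begin{align}
&|\bar Y_a(s)-\mu_a|<\eta&&\text{for } s\ge\tau\text{ and }a\in W_s,\label{eq:accurate}\\
&\mu_{k+1}+\eta<\mu_k-\eta&&\text{for }k\in\{N,L\}.\label{eq:gap}
\end{align}

\begin{lemma}[Enough good arms are well sampled]\label{lem:count}
If $t\ge\sigma$ and $k\in\{N,L\}$, then $|W_t\cap[k]|\ge\min(k,M)$.
\end{lemma}

\begin{proof}
Suppose not. Then $B=[k]\setminus W_t$ is nonempty, and $[k]\setminus B$ has fewer than $M$ elements. Call an integer $s\in[\tau,t)$ a \emph{turn} of arm $a$ if $a\equiv s+1\pmod K$. We claim that at each turn $s$ of each arm $a\in B$, the set $\phi_{s+1}$ contains some arm of $B$.
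\begin{itemize}
\item If $L_s\subseteq[k]$, then $\phi_{s+1}\subseteq L_s\cup\{a\}\subseteq[k]$. Since $\phi_{s+1}$ has $M$ elements, it meets $B$.
\item Otherwise some leader lies outside $[k]$. By \eqref{eq:accurate}, \eqref{eq:gap} and \eqref{B}, its sample mean is less than $\mu_{k+1}+\eta<\mu_k-\eta\le U_a(s)$. So $a$ itself is played, either as a leader or as a successful challenger.
\end{itemize}
Different arms have different turns, and each arm has at least $(t-\tau)/K-1\ge\delta t$ of them, because $t\ge\sigma$. Therefore $\sum_{a\in B}N_a(t)\ge|B|\,\delta t$. But $N_a(t)<\delta t$ for every $a\in B$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:path}
Let $d_b=\KL{\mu_b+\eta}{\mu_M-\eta}$ for $b>L$. For every $T\ge\max(K,3)$,
\[
T-N_a(T)\le\sigma+1\quad(a\le N),\qquad\qquad
N_b(T)\le\frac{g(T)}{d_b}+\sigma+1\quad(b>L).
\]
\end{proposition}

\begin{proof}
Let $t\ge\sigma$ and $k\in\{N,L\}$. By \eqref{eq:accurate} and \eqref{eq:gap}, every arm of $W_t\cap[k]$ has a strictly larger sample mean than every arm of $W_t\setminus[k]$.

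Take $k=N<M$. Lemma~\ref{lem:count} gives $[N]\subseteq W_t$. So all arms of $[N]$ are leaders, and none of them has the least sample mean among the $M$ leaders. Hence $[N]\subseteq\phi_{t+1}$ for all $t\ge\sigma$, which proves the first bound.

Take $k=L\ge M$. Lemma~\ref{lem:count} gives $|W_t\cap[L]|\ge M$, so $L_t\subseteq[L]$ for all $t\ge\sigma$. Now fix $b>L$, and let $t+1\le T$ be the last round up to $T$ in which $b$ is played. Put $n=N_b(t)=N_b(T)-1$. If $n<\sigma$ we are done. Otherwise $t\ge n\ge\sigma$, so $b$ is not a leader and was played as a successful challenger. By \eqref{eq:accurate}, \eqref{eq:gap} and \eqref{A},
\[
U_b(t)>\min_{a\in L_t}\bar Y_a(t)>\mu_M-\eta>\mu_b+\eta>\bar Y^b_n .
\]
By \eqref{eq:index}, some $z\in\calM$ with $z>\mu_M-\eta$ satisfies $n\KL{\bar Y^b_n}{z}\le g(t)\le g(T)$. Two applications of \eqref{eq:three} give $\KL{\bar Y^b_n}{z}\ge d_b$. Hence $n\le g(T)/d_b$.
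\end{proof}

\subsection{Proofs of the theorems}\label{a:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take expectations in Proposition~\ref{prop:path}, with $\tau$ as in \eqref{eq:tau}, and apply Lemma~\ref{lem:wald}. This gives
\begin{equation}\label{eq:explicit}
R(T)\le g(T)\sum_{b=L+1}^K\frac{\mu_M-\mu_b}{d_b}
+\left(1+\frac{K+\E\tau}{1-K\delta}\right)\sum_{a=1}^K|\mu_a-\mu_M|+H .
\end{equation}
As $\eta\to0$, each $d_b$ tends to $\KL{\mu_b}{\mu_M}$, which by \eqref{eq:three} is strictly larger than $\KL{\mu_b}{\mu_M-\epsilon}$. Fix $\eta$ so small that $d_b>\KL{\mu_b}{\mu_M-\epsilon}$ for all $b>L$. Since $g(T)/\log T\to1$, the numbers
\[
e_b=\sup_{T\ge3}\left(\frac{g(T)}{d_b}-\frac{\log T}{\KL{\mu_b}{\mu_M-\epsilon}}\right)
\]
are finite. Thus \eqref{eq:main} holds with $c$ equal to $\sum_{b>L}(\mu_M-\mu_b)e_b$ plus the last two terms of \eqref{eq:explicit}. These are finite by Lemma~\ref{lem:tau}.
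\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The proofs of Lemmata~\ref{lem:chernoff} and~\ref{lem:wald} apply with $C(x)=1$ and $h_a=0$, and Appendix~\ref{a:path} is unchanged. So we only need an integrable $\tau$ that satisfies \eqref{A} and \eqref{B}.

Fix an arm $a$, let $y=\mu_a-\eta$, and let $u>0$. The event $\{\bar Y^a_n\le y,\ n\KL{\bar Y^a_n}{y}>u\}$ is either null or contained in $\{\bar Y^a_n\le x\}$, where $x\in\calM$ satisfies $x<y$ and $n\KL{x}{y}=u$. By Lemma~\ref{lem:chernoff} and \eqref{eq:three}, its probability is at most $e^{-u}e^{-n\KL{y}{\mu_a}}$. Summing over $a$ and $n$, we see that
\[
G=\sup_{a,n}\ n\KL{\bar Y^a_n}{\mu_a-\eta}\,I\{\bar Y^a_n\le\mu_a-\eta\}
\]
satisfies $\Prob(G>u)\le C''e^{-u}$ for a constant $C''$. Therefore $J=\sum_{t\ge3}I\{G>g(t)\}$ has mean at most $C''\sum_{t\ge3}t^{-1}(\log t)^{-\beta}<\infty$.

In \eqref{eq:tau}, replace the sum of all the exponential terms by $J$. The new $\tau$ is integrable and still satisfies \eqref{A}. Since $g$ is increasing and $\tau\ge J+3$, we have $G\le g(t)$ for all $t\ge\tau$. This gives \eqref{B} as in Lemma~\ref{lem:tau}.
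\end{proof}

\end{document}
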